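\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}


\title[A short proof of the GKZ theorem for complete Pick spaces]{A short proof of the Gleason--Kahane--\.Zelazko theorem for complete Pick spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu, Hartz, Mashreghi and Ransford showed that, on a Hilbert function space with a normalized
complete Pick kernel, a unital linear functional is multiplicative precisely when it annihilates
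no cyclic function, and that such functionals are continuous.
We give an elementary proof that needs no factorization theorem.
Projecting onto a convex cone, we write each function in the space as a difference of
two Herglotz functions belonging to the space. The theorem follows from this in a few lines.
\end{abstract}

\maketitle

\section{Introduction and statement of main result}\label{S:intro}

Characters of a Banach algebra can be recognized from their kernels,
thanks to the classical theorem of Gleason, Kahane and \.Zelazko (GKZ).

\begin{theorem}[\cite{Gl67,KZ68,Ze68}]\label{T:GKZ}
A linear functional on a complex unital Banach algebra is multiplicative
if it takes the value $1$ at the identity and its kernel contains no invertible element.
\end{theorem}

Chu, Hartz, Mashreghi and Ransford \cite[Theorem~1.2]{CHMR22} found a counterpart
for complete Pick spaces, and this note gives a simpler proof of it.
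Their theorem is the following one without condition~(iii),
which we add because our argument passes through it.

\begin{theorem}\label{T:main}
Suppose that the Hilbert function space $\cH$ has a normalized complete Pick kernel.
For a non-zero linear functional $\Lambda$ on $\cH$, these conditions are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\Lambda(1)=1$, and $\Lambda(f)\ne0$ whenever $f\in\cH$ is cyclic.
\item $\Lambda(fg)=\Lambda(f)\Lambda(g)$ whenever $f$, $g$ and $fg$ all lie in $\cH$.
\item $\Lambda(1)=1$, and $\Lambda(f)\ne0$ whenever $f\in\cH$ is the reciprocal of a multiplier.
\end{enumerate}
Each of them implies that $\Lambda$ is continuous.
\end{theorem}

The proof in \cite{CHMR22} combines three results. These are a GKZ theorem for modules \cite{MR15},
the Jury--Martin factorization of square-summable sequences \cite{JM19},
which rests on the non-commutative Beurling theorem,
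and the representation of functions in $\cH$ as quotients of multipliers \cite{AHMR17},
obtained there from Leech's theorem.
We know of no other proof of the full statement.
Related criteria for bounded functionals appear in \cite{BJKS26},
and \cite{Ba26} is a recent account of the classical theorem.

We use none of these three results. In their place we prove an additive decomposition,
Theorem~\ref{T:decomp}, by summing a geometric series and taking a nearest point in a convex set.
Beyond basic Hilbert-space facts, the only outside ingredient is Theorem~\ref{T:GKZ},
and we recall the short proof of the case that we need.

We have not seen Theorem~\ref{T:decomp} stated before, but the ideas behind it have precedents.
Splitting a vector by projection onto a cone is due to Moreau \cite{Mo62}.
The fact that our cone contains its dual has a forerunner on the unit ball
in the work of McCarthy and Putinar \cite{MP05}, continued by Jury \cite{Ju10}.
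The positivity that we extract from Lemma~\ref{L:four} is a known property of Sarason functions,
proved by other means by Aleman, Hartz, McCarthy and Richter \cite[\S3]{AHMR18},
following \cite{GRS02}.
Reciprocals of multipliers that lie in $\cH$ also feature in \cite{JM21}.

We fix notation in \S\ref{S:background} and obtain the decomposition in \S\ref{S:cone}.
Continuity is deduced in \S\ref{S:autocty}, and the equivalences in \S\ref{S:proof}.

\section{Background on reproducing kernel Hilbert spaces}\label{S:background}

Everything in this section can be found in \cite{AM02} or \cite{PR16}.

\subsection{Kernels}
Throughout, $\cH$ is a Hilbert space of functions on a set $X$ with reproducing kernel $K$.
Thus $k_y:=K(\cdot,y)\in\cH$ and $f(y)=\langle f,k_y\rangle$ for $f\in\cH$ and $y\in X$.
A function $A:X\times X\to\CC$ is \emph{positive semi-definite}, written $A\succeq0$, if
\[
\sum_{x,y}\overline{c(x)}c(y)A(x,y)\ge0
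\]
for every finitely supported $c:X\to\CC$.
This property is preserved by sums, by pointwise limits,
and by multiplication by $h(x)\overline{h(y)}$ for any function $h$.
It holds for every Gram function $\langle v_y,v_x\rangle$, and in particular for $K$.

\subsection{Multipliers and cyclic functions}
The \emph{multipliers} are the functions $h$ with $h\cH\subset\cH$.
Under the operator norm they form a commutative unital Banach algebra $\cM$.
We need the standard criterion
\begin{equation}\label{E:mult}
\bigl(1-h(x)\overline{h(y)}\bigr)K(x,y)\succeq0
\quad\Longrightarrow\quad h\in\cM \text{ and } \|h\|_\cM\le1.
\end{equation}
Indeed, the hypothesis says that $k_y\mapsto\overline{h(y)}k_y$ extends to a contraction on $\cH$,
and the adjoint of this contraction is multiplication by $h$.
A function $f\in\cH$ is \emph{cyclic} if $\cM f$ is dense in $\cH$.

\subsection{Normalized complete Pick kernels}
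From now on, $K$ is a \emph{normalized complete Pick kernel}.
This means that $k_{x_0}=1$ for some $x_0\in X$, that $K$ has no zeros, and that
\[
F:=1-1/K\succeq0.
\]
(This is the definition in \cite{CHMR22}, with the base point taken to be $x_0$.)
In particular $1\in\cH$, so $\cM\subset\cH$.
Write $F(x,y)=\langle b_y,b_x\rangle$, where the $b_x$ are vectors in a Hilbert space $\cE$.
Since $\|b_x\|^2=1-1/K(x,x)<1$, we have
\begin{equation}\label{E:geom}
|F(x,y)|<1
\quad\text{and}\quad
K(x,y)=\sum_{j\ge0}F(x,y)^j \qquad(x,y\in X).
\end{equation}

\section{The Herglotz cone}\label{S:cone}

The \emph{Herglotz cone} of $\cH$ is the set
\[
\cP:=\Bigl\{g\in\cH:~\bigl(g(x)+\overline{g(y)}\bigr)K(x,y)\succeq0\Bigr\}.
\]
It is a closed convex cone containing the purely imaginary constants.
In the Hardy space $H^2$, it consists of the functions with non-negative real part.

\begin{theorem}\label{T:decomp}
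Each $f\in\cH$ can be written as $f=g_1-g_2$, where $g_1,g_2\in\cP$ have norm at most $2\|f\|$.
\end{theorem}

The complete Pick property enters only through the next lemma.

\begin{lemma}\label{L:four}
The function
\[
L\bigl((s,x),(t,y)\bigr):=K(s,t)K(x,y)\bigl(K(x,t)+K(s,y)\bigr)
\]
is a positive semi-definite kernel on the set $X\times X$.
\end{lemma}

\begin{proof}
Put $v_0(t,y):=1\in\CC$ and, for $n\ge1$,
\[
v_n(t,y):=\sum_{m=0}^n b_t^{\otimes m}\otimes b_y^{\otimes(n-m)}\in\cE^{\otimes n}.
\]
Take the inner product of term $m$ of $v_n(t,y)$ with term $m'$ of $v_n(s,x)$, slot by slot.
The first $i:=\min(m,m')$ slots each give a factor $F(s,t)$,
and the last $l:=n-\max(m,m')$ slots each give $F(x,y)$.
The $|m-m'|$ slots in between each give $F(x,t)$ if $m>m'$, and $F(s,y)$ if $m<m'$.
As $n,m,m'$ vary, each triple of integers $(i,l,m-m')$ with $i,l\ge0$ occurs exactly once.
By \eqref{E:geom}, the resulting series converges absolutely, and
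\begin{align*}
\sum_{n\ge0}\bigl\langle v_n(t,y),v_n(s,x)\bigr\rangle
&=K(s,t)K(x,y)\Bigl(1+\sum_{j\ge1}F(x,t)^j+\sum_{j\ge1}F(s,y)^j\Bigr)\\
&=K(s,t)K(x,y)\bigl(K(x,t)+K(s,y)-1\bigr).
\end{align*}
Adding $K(s,t)K(x,y)=\langle k_t\otimes k_y,k_s\otimes k_x\rangle$
exhibits $L$ as a sum of Gram functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:decomp}]
For finitely supported $c:X\to\CC$, define
\[
u_c:=\sum_{s,t}\overline{c(s)}c(t)K(s,t)\,k_t\in\cH.
\]
For $g\in\cH$, the reproducing property gives
\[
2\Re\langle g,u_c\rangle=\sum_{x,y}\overline{c(x)}c(y)\bigl(g(x)+\overline{g(y)}\bigr)K(x,y).
\]
Therefore
\begin{equation}\label{E:dual}
g\in\cP\iff\Re\langle g,u_c\rangle\ge0\text{ for all }c.
\end{equation}
Moreover, each $u_c$ itself belongs to $\cP$, because
\[
\bigl(u_c(x)+\overline{u_c(y)}\bigr)K(x,y)
=\sum_{s,t}\overline{c(s)}c(t)\,L\bigl((s,x),(t,y)\bigr),
\]
and the right-hand side is positive semi-definite in $(x,y)$ by Lemma~\ref{L:four},
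applied to coefficients of the form $c(t)d(y)$.

Now let $g_1$ be the point of $\cP$ nearest to $f$, and put $g_2:=g_1-f$.
For every $c$ and every $\tau>0$, we have $g_1+\tau u_c\in\cP$,
so $\|g_2+\tau u_c\|\ge\|g_2\|$.
Squaring and letting $\tau\to0$ yields $\Re\langle g_2,u_c\rangle\ge0$.
Hence $g_2\in\cP$, by \eqref{E:dual}.
Finally, since $0\in\cP$, we have $\|g_2\|\le\|f\|$, and so $\|g_1\|\le2\|f\|$.
\end{proof}

The cone is tied to the multiplier algebra by the following proposition,
whose first part is the familiar Cayley-transform computation.

\begin{proposition}\label{P:recip}
\leavevmode
\begin{enumerate}[\normalfont(a)]
\item If $g\in\cP$ and $\Re\lambda>0$, then $1/(\lambda+g)$ is a multiplier of norm at most $1/\Re\lambda$.
\item $\cM$ is dense in $\cH$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) After replacing $g$ by $(g+i\Im\lambda)/\Re\lambda\in\cP$, we may suppose that $\lambda=1$.
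Taking $x=y$ in the definition of $\cP$ shows that $\Re g\ge0$,
so $h:=1/(1+g)$ is defined on all of $X$. Then
\[
\bigl(1-h(x)\overline{h(y)}\bigr)K(x,y)
=h(x)\overline{h(y)}\bigl(g(x)+\overline{g(y)}+g(x)\overline{g(y)}\bigr)K(x,y)\succeq0,
\]
and \eqref{E:mult} applies.

(b) Let $g\in\cP$. By (a), the functions $ng/(n+g)=n-n^2/(n+g)$, for $n\ge1$, lie in $\cM$
and have $\cH$-norm at most $\|g\|$.
They tend to $g$ pointwise, and hence weakly.
A vector orthogonal to $\cM$ is thus orthogonal to $\cP$, and so is zero by Theorem~\ref{T:decomp}.
\end{proof}

\section{Automatic continuity}\label{S:autocty}

With the decomposition in hand, continuity comes from the standard argument
for positive functionals on ordered Banach spaces (see \cite[Chapter~V, \S5]{Sc71}).

\begin{theorem}\label{T:autocty}
Every linear functional $\Lambda$ on $\cH$ satisfying condition~\textup{(iii)}
of Theorem~\ref{T:main} is continuous.
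\end{theorem}

\begin{proof}
If $g\in\cP$ and $\Re\lambda>0$, then $\lambda+\Lambda(g)=\Lambda(\lambda+g)\ne0$,
by Proposition~\ref{P:recip}(a) and (iii). Hence $\Re\Lambda\ge0$ on $\cP$.

If $\Lambda$ were unbounded, we could choose $f_n\in\cH$ with $\|f_n\|\le2^{-n}$ and $\Lambda(f_n)=n$.
Write $f_n=g_n-g_n'$ as in Theorem~\ref{T:decomp}, and let $g:=\sum_{n\ge1}g_n$,
a norm-convergent series.
Since $\cP$ is a closed convex cone, $g-f_n=g_n'+\sum_{m\ne n}g_m$ belongs to $\cP$.
Thus $\Re\Lambda(g)\ge n$ for every $n$, which is absurd.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

We show that (i) and (ii) are each equivalent to (iii).
The assertion about continuity is then Theorem~\ref{T:autocty}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (i). If $f\in\cH$ and $1/f\in\cM$, then $\cM f\supset\cM$,
so $f$ is cyclic by Proposition~\ref{P:recip}(b). This gives (iii).

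Assume (ii). As $\Lambda\not\equiv0$, the identity $\Lambda(f)=\Lambda(1)\Lambda(f)$ forces $\Lambda(1)=1$.
If $f\in\cH$ and $1/f\in\cM$, then $\Lambda(1/f)\Lambda(f)=1$. Again we obtain (iii).

Conversely, assume (iii). An invertible element of $\cM$ is the reciprocal of a multiplier,
so $\Lambda$ is multiplicative on $\cM$ by Theorem~\ref{T:GKZ}.
Since $\Lambda$ is continuous and $\cM$ is dense in $\cH$, this extends to
\begin{equation}\label{E:module}
\Lambda(hf)=\Lambda(h)\Lambda(f)\qquad(h\in\cM,~f\in\cH).
\end{equation}
If $\Lambda(f)=0$, then $\cM f$ lies in the proper closed subspace $\ker\Lambda$,
so $f$ is not cyclic. This proves (i).

For (ii) we clear denominators, as was done in \cite{AHMR17} and \cite{CHMR22}.
Let $f,g,fg\in\cH$. Write $f=g_1-g_2$ with $g_1,g_2\in\cP$,
and set $h_j:=1/(1+g_j)\in\cM$ and $h:=h_1h_2$. Then $hf=h_2-h_1\in\cM$.
By \eqref{E:module}, we have $\Lambda(h_j)\Lambda(1+g_j)=1$,
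whence $\Lambda(h)=\Lambda(h_1)\Lambda(h_2)\ne0$. Also by \eqref{E:module},
\[
\Lambda(h)\Lambda(fg)=\Lambda\bigl((hf)g\bigr)=\Lambda(hf)\Lambda(g)=\Lambda(h)\Lambda(f)\Lambda(g).
\]
Dividing by $\Lambda(h)$ gives (ii).
\end{proof}

\begin{remark}
For completeness, here is the classical proof of the case of Theorem~\ref{T:GKZ} used above.
Let $h\in\cM$. Since $\Lambda$ is continuous on $\cH$, it is continuous on $\cM$,
so $\Lambda(e^{zh})=\sum_{n\ge0}\Lambda(h^n)z^n/n!$ is an entire function of $z$ of exponential type.
By (iii), it has no zeros and equals $1$ at the origin.
Hadamard's theorem shows that it is $e^{\alpha z}$ for some $\alpha\in\CC$.
Hence $\Lambda(h^2)=\alpha^2=\Lambda(h)^2$, and polarization gives multiplicativity on $\cM$.
\end{remark}

\begin{remark}
In deriving (iii) from (ii), we used only products in which one factor is a multiplier.
So we also recover \cite[Theorem~3.1]{CHMR22}, which says that
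every linear functional satisfying \eqref{E:module} is continuous.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM02}
J.~Agler and J.~E. McCarthy,
\emph{Pick Interpolation and Hilbert Function Spaces},
American Mathematical Society, Providence, RI, 2002.

\bibitem{AHMR17}
A.~Aleman, M.~Hartz, J.~E. McCarthy and S.~Richter,
The Smirnov class for spaces with the complete Pick property,
\emph{J. London Math. Soc.} (2) 96 (2017), 228--242.

\bibitem{AHMR18}
A.~Aleman, M.~Hartz, J.~E. McCarthy and S.~Richter,
Factorizations induced by complete Nevanlinna--Pick factors,
\emph{Adv. Math.} 335 (2018), 372--404.

\bibitem{Ba26}
C.~Badea,
The Gleason--Kahane--\.Zelazko theorem: a gentle introduction,
arXiv:2610.39769.

\bibitem{BJKS26}
T.~Bhattacharyya, Jaikishan, P.~Kumar and C.~K. Sahu,
Multiplicative linear functionals on reproducing kernel Hilbert spaces,
arXiv:2605.21808.

\bibitem{CHMR22}
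C.~Chu, M.~Hartz, J.~Mashreghi and T.~Ransford,
A Gleason--Kahane--\.Zelazko theorem for reproducing kernel Hilbert spaces,
\emph{Bull. London Math. Soc.} 54 (2022); arXiv:2011.03360.

\bibitem{Gl67}
A.~M. Gleason,
A characterization of maximal ideals,
\emph{J. Analyse Math.} 19 (1967), 171--172.

\bibitem{GRS02}
D.~Greene, S.~Richter and C.~Sundberg,
The structure of inner multipliers on spaces with complete Nevanlinna--Pick kernels,
\emph{J. Funct. Anal.} 194 (2002), 311--331.

\bibitem{Ju10}
M.~T. Jury,
Operator-valued Herglotz kernels and functions of positive real part on the ball,
\emph{Complex Anal. Oper. Theory} 4 (2010); arXiv:0801.0438.

\bibitem{JM19}
M.~T. Jury and R.~T.~W. Martin,
Factorization in weak products of complete Pick spaces,
\emph{Bull. London Math. Soc.} 51 (2019), 223--229.

\bibitem{JM21}
M.~T. Jury and R.~T.~W. Martin,
The Smirnov classes for the Fock space and complete Pick spaces,
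\emph{Indiana Univ. Math. J.} 70 (2021); arXiv:1806.05270.

\bibitem{KZ68}
J.-P. Kahane and W.~\.Zelazko,
A characterization of maximal ideals in commutative Banach algebras,
\emph{Studia Math.} 29 (1968), 339--343.

\bibitem{MR15}
J.~Mashreghi and T.~Ransford,
A Gleason--Kahane--\.Zelazko theorem for modules and applications to holomorphic function spaces,
\emph{Bull. London Math. Soc.} 47 (2015), 1014--1020.

\bibitem{MP05}
J.~E. McCarthy and M.~Putinar,
Positivity aspects of the Fantappi\`e transform,
\emph{J. Anal. Math.} 97 (2005); arXiv:math/0404518.

\bibitem{Mo62}
J.-J. Moreau,
D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones mutuellement polaires,
\emph{C. R. Acad. Sci. Paris} 255 (1962), 238--240.

\bibitem{PR16}
V.~I. Paulsen and M.~Raghupathi,
\emph{An Introduction to the Theory of Reproducing Kernel Hilbert Spaces},
Cambridge University Press, Cambridge, 2016.

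\bibitem{Sc71}
H.~H. Schaefer,
\emph{Topological Vector Spaces},
Springer, New York, 1971.

\bibitem{Ze68}
W.~\.Zelazko,
A characterization of multiplicative linear functionals in complex Banach algebras,
\emph{Studia Math.} 30 (1968), 83--85.

\end{thebibliography}

\end{document}
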